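\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathcal{R}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}[1]{\left\|{#1}\right\|}
\newcommand{\Comp}[1]{\widetilde{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{From small-overlap conditions to greedy automatic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Weiss proved that a semigroup with a $K_3^2$ presentation is automatic, provided that the two sides of each relation together require at least seven pieces. We give a short and self-contained proof of this theorem, using neither diagrams nor an embedding into a group. The automatic structure is a greedy normal form over an explicit generating set. The proof also shows that the assumption on seven pieces can be dropped.
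\end{abstract}

\section{Introduction}

Small-overlap conditions play for semigroups the role that small-cancellation conditions play for groups. Remmers \cite{Rem71} introduced them in order to solve the word problem. Once automaticity had been carried over from groups \cite{Eps92} to semigroups \cite{CRRT01}, it became natural to ask which of these conditions imply it. This note concerns the answer given by Weiss in \cite{Wei09}.

We recall the terms in which that answer is stated. Let $\P=\langle X\mid L_1=R_1,\ldots,L_n=R_n\rangle$ be a finite semigroup presentation. The words $L_i$ and $R_i$ are its \emph{defining words}, and $\R$ is the set they form. A word $P$ is a \emph{piece} if there are two different pairs of words $(U,V)$ with $UPV\in\R$. The least number of pieces whose product is $W$ is written $\lp{W}$, with $\lp{W}=\infty$ if $W$ is not a product of pieces. The \emph{$K_3^2$ condition} \cite{Kas92,Gub94} consists of three requirements:
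\begin{enumerate}
\item[(a)] For every $i$, the words $L_i$ and $R_i$ have different first letters and different last letters.
\item[(b)] $\lp{R}\geq3$ for every $R\in\R$.
\item[(c)] The $2n$ words $L_1,R_1,\ldots,L_n,R_n$ are distinct.
\end{enumerate}

\begin{theorem}[Main Theorem]\label{thm:main}
Every semigroup with a finite $K_3^2$ presentation is automatic.
\end{theorem}

The main theorem of \cite{Wei09} is this statement under the additional hypothesis
\begin{enumerate}
\item[(\dag)] $\lp{L_i}+\lp{R_i}\geq7$ for every $i$.
\end{enumerate}
The proof there starts from Guba's work on embedding $K_3^2$ semigroups into groups \cite{Gub94}. It obtains thin van Kampen diagrams from lemmas of Remmers and Greendlinger, and then carries out a falsification by fellow travellers for a specially designed order on words. We need none of these steps. Instead we write down a finite generating set in which every element of the semigroup has a greatest right divisor, and we split off such divisors one after another. The argument rests on one short induction on derivations (Lemma~\ref{lem:tail}). The only facts used without proof are elementary properties of regular languages.

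Several ingredients come from earlier work. Taking subwords of defining words as new generators is an idea of \cite{Wei09}; what makes our proof work is the addition of certain words which properly contain a defining word. Greedy normal forms, and the way they yield automata, belong to Garside theory; see \cite[Ch.~9]{Eps92} and \cite{DDM13,DDGKM15}. In that language we show that a $K_3^2$ monoid has a finite Garside family. Splitting a defining word at its longest piece prefix is taken from Kambites' combinatorial treatment of $C(4)$ presentations, those with $\lp{R}\geq4$ for all $R\in\R$ \cite{Kam09a}. Lemma~\ref{lem:tail} is related to his results on prefixes, and to facts proved with diagrams under condition (b) by Remmers \cite{Rem71} and Shideler \cite[Sec.~3]{Shi26}.

Kambites \cite{Kam09b} showed that $C(4)$ semigroups are asynchronously automatic, and Weiss asked whether they are automatic. Our proof uses only (b), (c) and the half of (a) about last letters. It therefore gives a positive answer when (c) and that half of (a) hold, but it does not settle the question in general.

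Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:auto} proves the criterion for automaticity, and Section~\ref{sec:example}, on which nothing depends, illustrates it. Section~\ref{sec:deriv} contains two lemmas on derivations. In Section~\ref{sec:proof} we use them to verify the criterion.

\section{Preliminaries}\label{sec:prelim}

We write $X^*$ for the set of words over $X$, $\eps$ for the empty word, and $|W|$ for the length of $W$. Subwords, prefixes and suffixes may be empty. If $X$ generates a monoid $S$, then $\overline{W}$ is the element represented by $W$, and $W=_SU$ means $\overline{W}=\overline{U}$. If $s=uv$ in $S$, then $u$ is a \emph{left divisor} and $v$ is a \emph{right divisor} of $s$.

Given words $W$ and $U$, pad the shorter one on the right with a new symbol $\$$ until the lengths agree. The resulting word of pairs of letters is denoted by $\delta(W,U)$. If $L$ is a regular language, then so are $\delta(L\times L)$ and $\{\delta(W,W)\mid W\in L\}$.

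\begin{definition}[\cite{CRRT01}]
A semigroup or monoid $S$ is \emph{automatic} if, for some finite generating set $Y$, there is a regular language $L$ over $Y$ which maps onto $S$ and for which
\[
L_y=\{\delta(W,U)\mid W,U\in L,\ Wy=_SU\}
\]
is regular for every $y\in Y\cup\{\eps\}$. We call $L$ an \emph{automatic structure}.
\end{definition}

Now let $\P$ be a $K_3^2$ presentation. By (c), each $R\in\R$ is a side of exactly one relation; the other side is denoted by $\Comp{R}$. We count $\eps$ as a piece, so (b) says that no defining word is a product of two pieces. By the definition of a piece, a word which is not a piece has at most one occurrence in the defining words.

\begin{definition}[Tail]
Let $R\in\R$ and let $P$ be the longest prefix of $R$ which is a piece. The \emph{tail} of $R$ is the word $t(R)$ given by $R=P\,t(R)$.
\end{definition}

The first part of the following observation comes from (b), and the second from the maximality of $P$.

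\begin{observation}\label{obs:tail}
The tail $t(R)$ is not a piece, and in particular it is not empty. If $R=R'V$ with $|V|<|t(R)|$, then $R'$ is not a piece.
\end{observation}

\section{Automaticity in Right-Cancellative Semigroups}\label{sec:auto}

The criterion below is standard in Garside theory, where left and right are usually interchanged \cite{DDM13,DDGKM15}. We prove it in full.

\begin{theorem}\label{thm:greedy}
Let $S$ be a right-cancellative monoid in which $uv=1$ implies $u=v=1$. Let $\Phi$ be a finite generating set which contains $1$ and has the following properties:
\begin{enumerate}
\item[(LD)] Every left divisor of an element of $\Phi$ lies in $\Phi$.
\item[(GD)] Every $s\in S$ has a right divisor $\gamma(s)\in\Phi$ such that each right divisor of $s$ lying in $\Phi$ is a right divisor of $\gamma(s)$.
\end{enumerate}
Then the monoid $S$ and the semigroup $S\setminus\{1\}$ are automatic.
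\end{theorem}

By the assumptions on $S$, two elements which are right divisors of each other are equal. Hence $\gamma(s)$ is unique, and $\gamma(f)=f$ for $f\in\Phi$. Since $\Phi$ generates $S$, we have $\gamma(s)\neq1$ whenever $s\neq1$.

\begin{lemma}\label{lem:carry}
Under the hypotheses of Theorem~\ref{thm:greedy}, let $s\in S$ and $f\in\Phi$. Then $\gamma(s)f=f'\gamma(sf)$ for some $f'\in\Phi$. Moreover, $\gamma(sf)=\gamma(\gamma(s)f)$.
\end{lemma}
\begin{proof}
By (GD) we can write $\gamma(sf)=uf$, and $u\in\Phi$ by (LD). Cancelling $f$ shows that $u$ is a right divisor of $s$. So $\gamma(s)=f'u$ by (GD), and $f'\in\Phi$ by (LD). This gives $\gamma(s)f=f'\gamma(sf)$. Thus $\gamma(sf)$ is a right divisor of $\gamma(s)f$, which is a right divisor of $sf$. It follows that $\gamma(s)f$ and $sf$ have the same right divisors in $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
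Let $Y=\Phi\setminus\{1\}$. We write $[g]$ for $g\in Y$ regarded as a letter, and put $[1]=\eps$. Call a word $[g_1]\cdots[g_m]$, with $m\geq0$ and $g_i\in Y$, \emph{greedy} if $g_i=\gamma(g_1\cdots g_i)$ for all $i$. Let $L$ be the set of greedy words.

By Lemma~\ref{lem:carry} and induction on $m$, a word is greedy if and only if $g_i=\gamma(g_{i-1}g_i)$ for $2\leq i\leq m$. This is a condition on adjacent letters, so $L$ is regular. Only the empty word represents $1$, and a greedy word for $s\neq1$ ends with $[\gamma(s)]$. Cancelling this letter and repeating, we see that each element has at most one greedy word. Hence $L_\eps$ is regular.

Next we multiply a greedy word $W=[g_1]\cdots[g_m]$ by $f\in Y$. Put $f_m=f$. For $i=m,\ldots,1$ in turn, put $h_i=\gamma(g_1\cdots g_if_i)\in Y$, and use Lemma~\ref{lem:carry} to find $f_{i-1}\in\Phi$ with
\begin{equation}\label{eq:carry}
g_if_i=f_{i-1}h_i.
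\end{equation}
These equations give $f_0h_1\cdots h_i=g_1\cdots g_if_i$ for all $i$. Therefore the word $U=[f_0][h_1]\cdots[h_m]$ is greedy and represents $\overline{W}f$. In particular, starting from the empty word, we get a greedy word for every element of $S$.

By uniqueness, two greedy words $W=[g_1]\cdots[g_m]$ and $U$ satisfy $\overline{W}f=\overline{U}$ if and only if $U=[f_0][h_1]\cdots[h_m]$ for some $h_i\in Y$ and $f_i\in\Phi$ which satisfy \eqref{eq:carry} and $f_m=f$. A finite automaton can check this condition. For the pairs with $f_0=1$, take the state set $\Phi$, the initial state $1$, the accepting state $f$, and an edge from $p$ to $q$ labelled $([g],[h])$ whenever $gq=ph$. For the pairs with $f_0\neq1$ the input is
\[
([g_1],[f_0])\,([g_2],[h_1])\cdots([g_m],[h_{m-1}])\,(\$,[h_m]).
\]
Here we read $f_0$ from the first pair and run the same automaton from the state $f_0$, remembering each $g_i$ for one step until $h_i$ arrives. The union of these two regular languages, intersected with $\delta(L\times L)$, is $L_{[f]}$.

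So $L$ is an automatic structure for $S$. Removing $\eps$ from $L$ removes one word from each $L_y$, and leaves an automatic structure for $S\setminus\{1\}$.
\end{proof}

\section{Examples of greedy structures}\label{sec:example}

Weiss showed that the geodesics of $\langle a,b,c\mid abcc=cba\rangle$ do not form an automatic structure, because $(abc)^m$ and $c(ba)^m=_S(abc)^mc$ are geodesics of very different lengths \cite[Sec.~4]{Wei09}. Write $\Delta=\overline{cba}$. For this presentation, the set $\Phi$ constructed in Section~\ref{sec:proof} consists of the elements $g$ and $\Delta g$ with
\[
g\in\{1,\ a,\ b,\ c,\ ab,\ bc,\ cb,\ abc\}.
\]
The greedy words for the two elements are $[abc]^m$ and $[abc]^{m-1}[\Delta]$, which differ only in the last letter.

The presentation $\langle a,b,c\mid abc=cba\rangle$ satisfies $K_3^2$ but not (\dag). It also shows why subwords of defining words are not enough for (GD). The element represented by $abcb=_Scbab$ has the right divisors $cb$ and $ab$, and no subword of a defining word has both. This element has to be added to the generating set.

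\section{Derivations}\label{sec:deriv}

From now on $\P$ is a finite $K_3^2$ presentation and $S$ is the monoid it presents. A \emph{step} is a replacement $URV\to U\Comp{R}V$ of a specified occurrence of some $R\in\R$. Its \emph{depth} is $|V|$. A \emph{derivation} of length $m\geq0$ is a sequence of steps $W_0\to\cdots\to W_m$, so $W=_SU$ exactly when there is a derivation from $W$ to $U$. A derivation may be read backwards, with the same depths. If its first word ends with $V$ and all its steps have depth at least $|V|$, then all its words end with $V$. In that case deleting this suffix leaves a derivation whose depths are smaller by $|V|$.

The next lemma says that the tail of a final defining word cannot be disturbed, except by replacing that very word.

\begin{lemma}\label{lem:tail}
Suppose the first word of a derivation ends with $R\in\R$. Then the first step of depth less than $|t(R)|$, if there is one, has depth $0$ and replaces $R$ by $\Comp{R}$.
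\end{lemma}
\begin{proof}
We use induction on the length of the derivation, for all $R$ at once. We may assume that the step in question exists and is the last one:
\[
W_0\to\cdots\to W_m=UQV\to U\Comp{Q}V,\qquad Q\in\R,\quad |V|<|t(R)|.
\]
The first $m$ steps have depth at least $|t(R)|>|V|$. Delete $V$ from $W_0,\ldots,W_m$ and read backwards. This gives a derivation of length $m$ which starts at $UQ$ and has no step of depth $0$. By induction it has no step of depth less than $|t(Q)|$. Hence $W_0$ ends with $t(Q)V$.

But $W_0$ also ends with $R$. So $R=R'V$, and one of the words $R'$ and $t(Q)$ is a suffix of the other. The shorter of the two occurs in $R$ followed by $V$, and it occurs at the end of $Q$. It is not a piece, by Observation~\ref{obs:tail}, so these occurrences are the same. Thus $V=\eps$ and $Q=R$.
\end{proof}

In particular, if a word in a derivation ends with $R$, then the next step of depth $0$ replaces $R$ by $\Comp{R}$. This gives a direct proof of right cancellativity, which is also a consequence of \cite{Gub94}.

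\begin{lemma}\label{lem:cancel}
In a shortest derivation from $UT$ to $VT$, every step has depth at least $|T|$. Consequently, $S$ is right-cancellative.
\end{lemma}
\begin{proof}
We use induction on the length of the derivation. Suppose that the least depth of a step is $d<|T|$. Deleting the last $d$ letters of every word leaves a shortest derivation, so we may assume that $d=0$ and $T\neq\eps$. By (a), a step changes the last letter exactly when its depth is $0$. Since $UT$ and $VT$ have the same last letter, there are at least two such steps. By Lemma~\ref{lem:tail}, two successive ones enclose a part of the derivation as follows:
\[
U_1\Comp{R}\to U_1R\to\cdots\to U_2R\to U_2\Comp{R}.
\]
The part from $U_1R$ to $U_2R$ is itself a shortest derivation, so by induction its steps have depth at least $|R|$. The same replacements then lead from $U_1\Comp{R}$ to $U_2\Comp{R}$. This saves two steps, a contradiction.
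\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Defining words are not empty. So $uv=1$ in $S$ implies $u=v=1$, and the semigroup presented by $\P$ is $S\setminus\{1\}$. In view of Lemma~\ref{lem:cancel} and Theorem~\ref{thm:greedy}, it remains to find a finite generating set with properties (LD) and (GD).

Let $\B$ consist of $\eps$ and all subwords of \emph{proper} prefixes of defining words. Since a tail $t(R)$ is not a piece, its only occurrence in the defining words is at the end of $R$. So we have:

\begin{observation}\label{obs:B}
No word of $\B$ contains a tail.
\end{observation}

Put
\[
\F=X\cup\B\cup\{RB\mid R\in\R,\ B\in\B\},\qquad \Phi=\{\overline{F}\mid F\in\F\}.
\]
The set $\Phi$ is finite, contains $1$, and generates $S$. Note that $\B$ is closed under taking subwords and that $\F$ is closed under taking prefixes.

\begin{proposition}\label{prop:LD}
The set $\Phi$ has property (LD).
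\end{proposition}
\begin{proof}
We show that a step applied to a word of $\F$ gives a word of $\F$. No step applies to a word of $\B$, by Observation~\ref{obs:B}, and a letter to which a step applies is itself a defining word. So consider an occurrence of $Q\in\R$ in a word $RB$, where $R\in\R$ and $B\in\B$. Write $Q=Q'V$, where $Q'$ is the part lying in $R$ and $V$ is the part lying in $B$. Observation~\ref{obs:B} gives $|V|<|t(Q)|$, so $Q'$ is not a piece by Observation~\ref{obs:tail}. Its occurrences in $Q$ and in $R$ are therefore the same, which means that $Q$ is the prefix $R$ of $RB$. The step gives $\Comp{R}B\in\F$.

Hence every word representing an element of $\Phi$ lies in $\F$. If $\overline{U}\,\overline{W}\in\Phi$, then $UW\in\F$, and so $U\in\F$.
\end{proof}

For (GD) we begin with the elements which have a defining word as a right divisor.

\begin{lemma}\label{lem:max}
Suppose $W=_SUR$ with $R\in\R$. If $F\in\F$ is a suffix of $W$, then $F$ is a suffix of $R$ or of $\Comp{R}$.
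\end{lemma}
\begin{proof}
Take a derivation from $UR$ to $W$. By Lemma~\ref{lem:tail}, its steps of depth $0$ alternately replace $R$ by $\Comp{R}$ and $\Comp{R}$ by $R$. Starting after the last of them, and interchanging $R$ and $\Comp{R}$ if necessary, we may assume that there are none. By the same lemma all steps now have depth at least $|t(R)|$, so $W$ ends with $t(R)$.

If $F\in X$, then $F$ is a suffix of $t(R)$. By Observation~\ref{obs:B}, any suffix of $W$ lying in $\B$ is a proper suffix of $t(R)$, which settles the case $F\in\B$. Finally let $F=QB$ with $Q\in\R$ and $B\in\B$. Extend the derivation by the step which replaces this $Q$. Its depth is $|B|<|t(R)|$, so Lemma~\ref{lem:tail} gives $B=\eps$ and $Q=R$.
\end{proof}

\begin{proposition}\label{prop:GD}
The set $\Phi$ has property (GD).
\end{proposition}
\begin{proof}
Let $s\in S$, and let $\D$ be the set of words of $\F$ which are suffixes of representatives of $s$. The words of $\D$ represent exactly the right divisors of $s$ in $\Phi$. If they are all suffixes of one word, then the longest of them represents the required $\gamma(s)$. Assume that this is not the case.

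Then $s$ has more than one representative, so it has a representative $URV$ with $R\in\R$. Choose $U$, $R$ and $V$ so that $|V|$ is as small as possible. Every step between representatives of $s$ has depth at least $|V|$. Hence every representative has the form $WV$ with $W=_SUR$.

By our assumption some $F\in\D$ is not a suffix of $V$, so $V$ is a proper suffix of $F$. This forces $V\in\B$. Indeed, this is clear if $F\in X\cup\B$; and if $F=QB$ with $Q\in\R$ and $B\in\B$, then $|B|\geq|V|$ by the choice of $V$, so $V$ is a suffix of $B$. Therefore $RV\in\D$.

Now any word of $\D$ is either a suffix of $V$, or has the form $F'V$, where $F'$ is a suffix of some $W=_SUR$. In the second case $F'\in\F$, because $\F$ is closed under taking prefixes, and Lemma~\ref{lem:max} applies to $F'$. So every word of $\D$ is a suffix of $RV$ or of $\Comp{R}V$. These two words represent the same element of $\Phi$, and this element is the required $\gamma(s)$.
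\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cancel} and Propositions~\ref{prop:LD} and~\ref{prop:GD}, Theorem~\ref{thm:greedy} applies to $S$ and $\Phi$. So both the monoid and the semigroup presented by $\P$ are automatic.
\end{proof}

\end{document}
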